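# Stability of compact leaves of Courant algebroids and Lie $n$-algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give cohomological criteria for a compact leaf $L$, of any dimension, of a Courant algebroid, a Lie $n$-algebroid or a singular foliation to survive perturbation. The leaves near $L$ of a perturbed structure are the zeros of a map between two finite-dimensional cohomology spaces, so $L$ persists when the target vanishes. For a Courant algebroid, the standard complex along $L$ contracts onto a minimal model, even if the rank of the anchor jumps at $L$. When the third cohomology of this model vanishes, $L$ persists together with the transitive Courant algebroid that it carries. This can happen for leaves that are unstable as leaves of the underlying foliation. We apply these results to singular foliations, to leaves with semisimple isotropy, and to generalized exact Courant algebroids, for whose linear models our conditions are also necessary.

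*Keywords:* Courant algebroid, Lie $n$-algebroid, singular foliation, stable leaf, minimal model, transgression.

*MSC (2020):* primary 53D17; secondary 53C12, 58A50, 58H15.

**Contents.** 1. Introduction. 2. Preliminaries. 3. The minimal model along a leaf. 4. The stability theorems. 5. Applications. Appendix A. Proof of Lemma 4.1.

## 1. Introduction

This paper builds a minimal model of a Courant algebroid along a possibly singular leaf, and combines it with an elliptic reduction to obtain criteria for the stability of compact leaves.

A compact leaf is called stable if every nearby structure has a leaf close to it. For foliations and group actions, cohomological criteria go back to Langevin and Rosenberg [LR] and to Stowe [St]. Crainic and Fernandes [CF] treated Lie algebroids and Poisson manifolds. They proved that a compact leaf $L$ of a Lie algebroid $A$, with normal bundle $\nu$, is stable if $H^1(A|_L;\nu)=0$. For symplectic leaves they also studied strong stability, in which the symplectic form has to persist. Dufour and Wade [DW] considered singular points of higher order.

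For higher structures, the results known to us concern leaves that are points. Singh [Si] proved stability theorems for fixed points of Lie $n$-algebroids, singular foliations and Courant algebroids, and Singh and Zambon [SZ] did so for Dirac structures. Singh's method rests on a dg Lie subalgebra of finite codimension in each degree, which a leaf of positive dimension does not provide. This leaves open the stability problem for compact leaves of positive dimension of Courant algebroids, Lie $n$-algebroids and singular foliations. We answer it with two theorems.

The first concerns the leaf as a submanifold. A compact leaf $L$ of any of these structures carries a transitive Lie algebroid $A$, which acts on $\nu$. We prove that the leaves near $L$ of each nearby structure are the zeros of a map
$$\kappa\colon H^0(A;\nu)\supset B\longrightarrow H^1(A;\nu)$$
depending continuously on that structure (Theorem 4.2). Hence $L$ is stable if $H^1(A;\nu)=0$. For Lie $n$-algebroids, no weaker condition on the restricted structure and its action on $\nu$ suffices (Proposition 4.3). The map $\kappa$ also gives a degree criterion that applies when $H^1(A;\nu)\neq0$.

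The second theorem concerns the leaf together with its structure. Here our starting point is the work of Cai, Chen and Xiang [CCX] on regular Courant algebroids. They cancel a contractible part of the standard complex and obtain a minimal model, whose differential is a Chevalley–Eilenberg differential plus a transgression term. We carry out this cancellation along a single leaf of an arbitrary Courant algebroid (Theorem 3.1). It produces a canonical class $[\tau]\in H^3(A;\nu^*)$, and hence maps
$$\tau_0\colon H^0(A;\nu)\to H^3(A),\qquad \tau_1\colon H^1(A;\nu)\to H^4(A).$$
If $\tau_0$ is surjective and $\tau_1$ is injective, then every nearby Courant algebroid has a leaf near $L$ on which it restricts to an isomorphic Courant algebroid (Corollary 4.5). This follows from Theorem 4.4, which also covers Lie $n$-algebroids and families of restricted structures.

The second criterion does not require $H^1(A;\nu)=0$. For example, a transversally varying Ševera class makes the leaves of the product foliation of $S^1\times S^3\times\mathbb R$ stable (Example 5.5). For linear models of generalized exact Courant algebroids we prove that our conditions are necessary as well as sufficient (Theorem 5.4). We do not claim necessity in general.

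Several ideas below come from earlier work. The use of an elliptic complex along the leaf, with a quadratic identity that controls the failure of invariance, is due to Crainic and Fernandes [CF]. For $n=1$, Theorem 4.2(2) and Proposition 4.3 are their results. The reduction to finite dimensions follows the method of Kuranishi [Ku], and for regular foliations a reduction through holonomy appears in Bonatti and Haefliger [BH]. The minimal model and its transgression are adapted from [CCX], which builds on Stiénon and Xu [SX] and on Ginot and Grützmann [GG].

**Outline of the paper.** Section 2 introduces two complexes attached to a leaf. Section 3 constructs the minimal model. Section 4 proves the stability theorems, using an analytic lemma whose proof is in Appendix A. Section 5 treats three classes of examples.

## 2. Preliminaries

### 2.1. Graded manifolds, leaves and stability

Every $\mathbb N$-graded manifold $\mathcal M$ over $M$ is assumed to have finitely many generators. We fix a splitting $\mathcal M\cong E_1[1]\oplus\dots\oplus E_n[n]$, put $E=E_1$, and write $C^k(\mathcal M)$ for the functions of degree $k$.

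A vector field $Q$ of degree $1$ acts on $C^0(\mathcal M)$ and $C^1(\mathcal M)$ through an anchor $\rho\colon E\to TM$, a skew bracket on $\Gamma(E)$, and a bundle map $\ell\colon E_2\to E$. We call $Q$ **weakly homological** if $Q^2$ vanishes on $C^\infty(M)$, that is, if
$$\rho[e,e']=[\rho e,\rho e'],\qquad \rho\circ\ell=0. \tag{2.1}$$
Then $\rho(\Gamma(E))$ is a singular foliation, and its leaves are called the leaves of $Q$. If $Q^2=0$, then $(\mathcal M,Q)$ is a **Lie $n$-algebroid**.

For Courant algebroids we use Roytenberg's description [Ro]. A pseudo-Euclidean bundle $E$ determines a symplectic graded manifold $\mathcal E$ of degree $2$, with $C^1(\mathcal E)=\Gamma(E)$ and $\{e,e'\}=\langle e,e'\rangle$. The space $C^2(\mathcal E)$ is the Lie algebra of infinitesimal automorphisms of $E$. There is an exact sequence
$$0\to\Gamma(\wedge^2E)\to C^2(\mathcal E)\xrightarrow{\,u\mapsto X_u\,}\mathfrak X(M)\to0,\qquad X_uf=\{u,f\}.$$
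A **Courant algebroid** structure on $E$ is a function $\Theta\in C^3(\mathcal E)$ with $\{\Theta,\Theta\}=0$. Its anchor and bracket are
$$\rho(e)=X_{\{\Theta,e\}},\qquad e\circ e'=\{\{\Theta,e\},e'\}.$$
The vector field $Q=\{\Theta,-\}$ makes $\mathcal E$ a Lie $2$-algebroid, with $E_2=T^*M$ and $\ell=\pm\rho^*$.

Throughout, $L$ is a compact leaf, $\nu=TM|_L/TL$, and $I\subset C^\infty(M)$ is the vanishing ideal of $L$. We write $r$ for reduction modulo $I$. Structures of one kind on a fixed graded manifold, or on a fixed pseudo-Euclidean bundle, are compared in the $C^3$ topology on a compact neighbourhood of $L$.

**Definition 2.1.** The leaf $L$ is **stable** if the following holds for each $C^1$-neighbourhood $\mathcal V$ of the inclusion $L\to M$: every sufficiently close structure has a leaf $L'=\varphi(L)$ with $\varphi\in\mathcal V$ an embedding. It is **strongly stable** if, in addition, $\varphi$ can be chosen so that it is covered by an isomorphism from the old structure restricted to $L$ onto the new structure restricted to $L'$.

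### 2.2. The normal complex

Let $Q$ be weakly homological, and let $Z$ be a vector field of degree $k$ on $\mathcal M$. The map $I\ni f\mapsto r(Zf)$ factors through $I/I^2=\Gamma(\nu^*)$. It therefore defines the **normal component**
$$\mathbf n(Z)\in C^k(\mathcal M|_L)\otimes_{C^\infty(L)}\Gamma(\nu).$$
Every element of this space is a normal component. We call $Z$ **tangent** if $\mathbf n(Z)=0$. Tangent vector fields form a Lie subalgebra containing $Q$, so the formula
$$d\,\mathbf n(Z)=\mathbf n([Q,Z])$$
defines an operator $d$. If $Z$ has degree $0$, then $[Q^2,Z]$ kills $C^\infty(M)$. Hence $d^2=0$ in degree $0$. We denote the cohomology in degrees $0$ and $1$ by $H^0_Q(L;\nu)$ and $H^1_Q(L;\nu)$.

The identity $[Q,fZ]=(Qf)Z+f[Q,Z]$ shows that $d$ has order one. Its symbol at $k\in T^*L$ is multiplication by $\rho^*k$. This element is nonzero when $k\neq0$, because $\rho(E|_L)=TL$. So the symbol sequence is exact.

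Explicitly, for $b\in\Gamma(\nu)$ we have $(db)(e)=\nabla_eb:=[\rho e,b]\bmod TL$. A section $\phi$ of $E^*|_L\otimes\nu$ is closed if and only if
$$\phi\circ\ell=0,\qquad \nabla_e\phi(e')-\nabla_{e'}\phi(e)=\phi([e,e']). \tag{2.2}$$

Suppose now that $Q^2=0$. Then $\ell$ intertwines the flows that sections of $E$ induce on $E_2$ and $E$, so it has constant rank along $L$. The quotient
$$A=E|_L/\ell(E_2|_L)$$
is a transitive Lie algebroid acting on $\nu$. By (2.2), $H^i_Q(L;\nu)=H^i(A;\nu)$ for $i=0,1$. For a Courant algebroid, $A=E|_L/\rho^*(T^*L)$ is the ample Lie algebroid of the transitive Courant algebroid $E|_L$.

### 2.3. The deformation complex along a leaf

We treat two cases together.

- For a Lie $n$-algebroid, $\mathfrak g$ is the graded Lie algebra of vector fields on $\mathcal M$, and $\Theta=Q$.
- For a Courant algebroid, $\mathfrak g^k=C^{k+2}(\mathcal E)$ with the Poisson bracket, and $\Theta$ is the cubic function above. An element of $\mathfrak g$ is called tangent if its Hamiltonian vector field is tangent.

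In both cases the structures are the elements $\Theta'\in\mathfrak g^1$ with $[\Theta',\Theta']=0$, and each $\mathfrak g^k$ is the space of sections of a vector bundle. Put
$$W=\mathfrak g/I\mathfrak g.$$

**Lemma 2.2.**

1. The tangent elements form a Lie subalgebra of $\mathfrak g$, and they preserve $I\mathfrak g$. Their image in $W$ is the graded Lie algebra $\mathfrak g_L$ attached to $\mathcal M|_L$, respectively to $E|_L$.
2. The operator $d=[\Theta,-]$ makes $W$ an elliptic complex of first-order operators on $L$.
3. For $Z\in\mathfrak g^1$ one has $|r[Z,Z]|\le C\,|j^1Z|\,|rZ|$ at each point of $L$. Here $j^1Z$ is the $1$-jet of $Z$ on $M$, and $C$ is independent of $Z$.

*Proof.* Choose coordinates $(x^i,y^\alpha)$ with $L=\{y=0\}$.

In the first case, $Z=Z^B\partial_B$ is tangent exactly when its $\partial/\partial y^\alpha$-components vanish on $L$. This gives (1). Each term of $\frac12[Z,Z]=Z^B(\partial_BZ^{B'})\partial_{B'}$ contains an undifferentiated coefficient of $Z$, which gives (3).

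In the second case, complete $(x,y)$ to Darboux coordinates $(x^i,y^\alpha,\xi^a,p_i,p_\alpha)$. Then $Z$ is tangent exactly when $rZ$ does not involve the $p_\alpha$. For two such functions, the terms of the bracket that pair $y^\alpha$ with $p_\alpha$ vanish on $L$. This gives (1). Each term of $\{Z,Z\}$ has a factor $\partial Z/\partial p$ or $\partial Z/\partial\xi$, whose restriction to $L$ depends linearly and algebraically on $rZ$. This gives (3).

As in Section 2.2, the symbol of $d$ at $k\ne0$ is multiplication by the nonzero generator $\rho^*k$ of degree $1$. The fibres of $W$ are free modules over the exterior algebra on this generator, which proves (2). $\square$

In the Courant case we write $H^k_{\rm st}(E,L)=H^{k-2}(W)$ and call it the **standard cohomology along $L$**. It is the cohomology of the dg algebra
$$C(E,L)=C(\mathcal E)/I\,C(\mathcal E).$$

## 3. The minimal model along a leaf

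Let $L$ be a leaf of a Courant algebroid $E$. We make no assumption on the rank of $\rho$ near $L$.

### 3.1. The contraction

**Theorem 3.1.** There is a decomposition $C(E,L)=K\oplus K'$ into a dg subalgebra $K$ and a contractible dg ideal $K'$, with
$$(K,d)\cong\big(C^\bullet(A;S(\nu[-2])),\ d_A+\tau\big).$$
Here $d_A$ is the Chevalley–Eilenberg differential, and $\tau\in C^3(A;\nu^*)$ is a cocycle acting by contraction. The class $[\tau]\in H^3(A;\nu^*)$ does not depend on any choice.

*Proof.* Choose a projection $\operatorname{pr}\colon TM|_L\to TL$ and a right inverse $s\colon TL\to E|_L$ of $\rho$. Let $h$ be the $C^\infty(L)$-linear derivation of $C(E,L)$, of degree $-1$, that vanishes in degree $1$ and is given in degree $2$ by
$$h(u)=s(\operatorname{pr}X_u).$$
Then $h^2=0$. The derivation $N=dh+hd$ has degree $0$ and commutes with $d$ and $h$. It kills $C^\infty(L)$, so it is a bundle map in each degree.

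Since $X_{de}=\rho e$, we have $Ne=s\rho e$ in degree $1$. The derivation $h$ maps degree $3$ into $\wedge^2E|_L$. Hence, for $u$ of degree $2$,
$$X_{Nu}=X_{dhu}=\operatorname{pr}X_u.$$
Filter $C(E,L)$ by the number of generators of degree $2$. The associated graded algebra is $\Gamma(\wedge E|_L\otimes S(TM|_L))$, and $N$ acts on it as the derivation extending the projections $s\rho$ and $\operatorname{pr}$. So the eigenvalues of $N$ are non-negative integers of constant multiplicity.

Let $K$ be the generalized eigenspace for $0$, and let $K'$ be the sum of the other generalized eigenspaces. Since $N$ is a derivation, $K$ is a subalgebra and $K'$ is an ideal. Both are preserved by $d$ and $h$. On $K'$ we have $[d,hN^{-1}]=\mathrm{id}$, so $K'$ is contractible.

We have $K^1=\Gamma(\ker\rho|_L)=\Gamma(A^*)$. Identifying $\ker\operatorname{pr}$ with $\nu$, we also have an exact sequence
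$$0\to\Gamma(\wedge^2A^*)\to K^2\to\Gamma(\nu)\to0.$$
A splitting $b\mapsto\hat b$ gives an algebra map $C^\bullet(A;S(\nu[-2]))\to K$. It is bijective on associated graded algebras, hence bijective.

The subalgebra $C^\bullet(A)$ is the naive complex of $E|_L$, on which $d=d_A$ [SX, CSX]. To compute $d\hat b$, use the identity $\{e,du\}=\{de,u\}-d\{e,u\}$ on $\mathcal E$. It gives
$$X_{\{e,du\}}=[\rho e,X_u]-\rho(\{e,u\}).$$
The last term is tangent to $L$. So the $A^*\otimes\nu$-component of $d\hat b$ is $\nabla b$, and
$$d\hat b=\nabla b+\tau(b),\qquad \tau(b)\in C^3(A).$$
The Leibniz rule makes $\tau$ linear over $C^\infty(L)$, and $d^2=0$ makes it a cocycle.

Finally, let $K_1$ and $K_2$ come from two sets of choices, with cocycles $\tau'$ and $\tau''$. The projection onto $K_2$ restricts to a morphism of dg algebras $K_1\to K_2$. It is the identity on $C^\bullet(A)$, and it preserves $X_u\bmod TL$. Hence it sends $\hat b_1$ to $\hat b_2+\gamma(b)$ for some $\gamma\in C^2(A;\nu^*)$. Compatibility with $d$ gives $\tau'-\tau''=d_A\gamma$. $\square$

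We call $K$ the **minimal model along $L$** and $[\tau]$ the **transgression class**. They are the counterparts of the model $\mathcal M_E$ and the class $[d_T]$ of [CCX].

### 3.2. The third cohomology

Let $\tau_k\colon H^k(A;\nu)\to H^{k+3}(A)$ be the product with $[\tau]$.

**Corollary 3.2.** There is an exact sequence
$$0\to\operatorname{coker}\tau_0\to H^3_{\rm st}(E,L)\to\ker\tau_1\to0,$$
whose first map is induced by the inclusion $C^\bullet(A)\subset C(E,L)$.

*Proof.* The subcomplex $C^\bullet(A)\oplus C^\bullet(A;\nu[-2])$ of $K$ agrees with $K$ in degrees at most $3$. It therefore has the same third cohomology. It is an extension of $C^\bullet(A;\nu[-2])$ by $C^\bullet(A)$ with connecting maps $\pm\tau_k$. The claim follows from the long exact sequence. $\square$

## 4. The stability theorems

### 4.1. Reduction to finite dimensions

Let $V^{-1},\dots,V^2$ be vector bundles over a compact manifold $L$. Consider a complex of first-order operators
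$$\Gamma(V^{-1})\xrightarrow{d}\Gamma(V^0)\xrightarrow{d}\Gamma(V^1)\xrightarrow{d}\Gamma(V^2)$$
whose symbol sequence is exact at $V^0$ and $V^1$. Its cohomology spaces $H^0$ and $H^1$ are finite-dimensional. We choose metrics, identify these spaces with harmonic sections, and write $\Pi$ for the harmonic projection. We denote the $L^2$ norm by $\|\cdot\|_0$ and the first Sobolev norm by $\|\cdot\|_1$, and we fix $0<\alpha<1$.

Let $P$ be a topological space with a base point $o$. For each $q\in P$, let
$$F_q(t,u)=f_q(t,j^1u)\in\Gamma(V^1)$$
be a nonlinear first-order operator in $u\in\Gamma(V^0)$, with a parameter $t\in\mathbb R^m$. The maps $f_q$ are smooth on a fixed compact neighbourhood of the zero section in $\mathbb R^m\times J^1V^0$. We assume the following.

- **(a)** The map $q\mapsto f_q$ is continuous into $C^3$.
- **(b)** $F_o(0,0)=0$, and the linearization in $u$ at this point is $\pm d$.
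- **(c)** For each $\delta>0$ there is a neighbourhood of $(o,0,0)$ in $P\times\mathbb R^m\times C^2$ on which, for smooth $u$,
$$\|dF_q(t,u)\|_0\le\delta\,\|F_q(t,u)\|_1.$$

**Lemma 4.1.** There is a ball $B$ about $0$ in $\mathbb R^m\times H^0$ and, for $q$ near $o$, there are maps $u_q\colon B\to\Gamma(V^0)$ and $\kappa_q\colon B\to H^1$ with the following properties.

1. The maps $\kappa_q$ and $u_q$, the latter viewed in $C^{2,\alpha}$, are $C^1$. They and their derivatives are jointly continuous on $P\times B$ near $\{o\}\times B$. Moreover $u_o(0)=0$ and $\kappa_o(0)=0$.
2. $F_q(t,u_q(t,z))=0$ if and only if $\kappa_q(t,z)=0$.
3. $\partial_t\kappa_o(0,0)=\Pi\,\partial_tF_o(0,0)$.
4. Suppose that $V^{-1}=0$. If $(q,t,u)$ is close to $(o,0,0)$, with $u$ measured in $C^{2,\alpha}$, and $F_q(t,u)=0$, then $u=u_q(t,z)$ for a unique $z$.

The proof is in Appendix A.

### 4.2. Stability

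Identify a tubular neighbourhood of $L$ with the total space of $p\colon\nu\to L$. Over it, identify $\mathcal M$ with $p^*(\mathcal M|_L)$. In the next theorem only the data $(\rho,[-,-],\ell)$ have to be $C^3$-close. In particular, it applies to perturbations of a Courant algebroid.

**Theorem 4.2.** Let $L$ be a compact leaf of a weakly homological vector field $Q$. There are a neighbourhood $U$ of $L$ and a ball $B\subset H^0_Q(L;\nu)$ about $0$ with the following property. For every weakly homological $Q'$ near $Q$ there are $C^1$ maps
$$\sigma_{Q'}\colon B\to\Gamma(\nu),\qquad \kappa_{Q'}\colon B\to H^1_Q(L;\nu),$$
depending continuously on $Q'$, with $\sigma_Q(0)=0$ and $\kappa_Q(0)=0$, such that:

1. The graph of $\sigma_{Q'}(z)$ is a leaf of $Q'$ if and only if $\kappa_{Q'}(z)=0$. Every leaf of $Q'$ that is a graph contained in $U$ arises from a unique such $z$.
2. If $H^1_Q(L;\nu)=0$, then $L$ is stable, and every point of $B$ gives a leaf of $Q'$.
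3. If $H^0_Q(L;\nu)$ and $H^1_Q(L;\nu)$ have equal dimension, and $0$ is an isolated zero of $\kappa_Q$ of nonzero degree, then $L$ is stable.

*Proof.* For $\sigma\in\Gamma(\nu)$, fibrewise translation by $\sigma$ lifts to an automorphism $T_\sigma$ of $p^*(\mathcal M|_L)$. Put
$$F_{Q'}(\sigma)=\mathbf n(T_\sigma^*Q').$$
Take bundle coordinates $(x^i,y^\beta)$ and a frame $e_a$ pulled back from $L$. If $\rho'(e_a)=X^i_a\partial_{x^i}+Y^\beta_a\partial_{y^\beta}$, then
$$F_{Q'}(\sigma)^\beta_a=Y^\beta_a(x,\sigma)-X^i_a(x,\sigma)\,\partial_i\sigma^\beta. \tag{4.1}$$
Thus $F_{Q'}(\sigma)=0$ exactly when $\rho'$ is tangent to the graph of $\sigma$. Near $(Q,0)$ the matrix $(X^i_a)$ has rank $\dim L$. An invariant graph is then a compact connected integral manifold, hence a leaf.

We apply Lemma 4.1 to the normal complex, with $m=0$ and $V^{-1}=0$. Condition (a) follows from (4.1). The derivative of $T_{s\sigma}^*Q$ at $s=0$ is $-[Q,\tilde\sigma]$, where $\tilde\sigma$ generates the translations. This gives (b).

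For (c), put $Z=T_\sigma^*Q'-Q$ and $F=F_{Q'}(\sigma)=\mathbf n(Z)$. Both $Q$ and $Q+Z$ are weakly homological, so
$$[Q,Z]y^\beta+Z(Zy^\beta)=0.$$
By Hadamard's lemma, $Zy^\beta=p^*F^\beta+y^\gamma g^\beta_\gamma$, where the restrictions $rg^\beta_\gamma$ are first derivatives of coefficients of $Z$. Restriction to $L$ gives
$$(dF)^\beta=-r\big(Z(p^*F^\beta)\big)-F^\gamma\, rg^\beta_\gamma.$$
Hence $|dF|\le C\,|j^1Z|\,|j^1F|$ pointwise on $L$. Only the components of $Z$ acting on functions of degree at most $1$ occur here. Their $1$-jets along $L$ tend uniformly to zero as $Q'\to Q$ and $\sigma\to0$ in $C^2$. This proves (c).

The lemma now gives the two maps and the first assertion of (1). For the second assertion, let $\sigma$ have an invariant graph contained in $U$. Since $(X^i_a)$ has full rank, (4.1) yields local equations
$$\partial_i\sigma=G_{Q',i}(x,\sigma).$$
Here $G_{Q'}$ is $C^3$-close to $G_Q$, and $G_Q(x,0)=0$. Differentiating twice shows that $\sigma$ is as small as we wish in $C^3$, once $U$ is small and $Q'$ is close to $Q$. So Lemma 4.1(4) applies.

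Part (2) follows from (1). For (3), take an arbitrarily small closed ball in which $0$ is the only zero of $\kappa_Q$. For $Q'$ close to $Q$, the map $\kappa_{Q'}$ has the same nonzero degree on this ball, so it has a zero there. $\square$

The hypothesis of part (2) is optimal in the following sense.

**Proposition 4.3.** Let $L$ be a compact leaf of a Lie $n$-algebroid with $H^1(A;\nu)\ne0$. Then there is a Lie $n$-algebroid with the same restriction to $L$ and the same action on $\nu$ for which $L$ is unstable.

*Proof.* Choose a cocycle $\phi$ that is not exact. Define $Q_\varepsilon$ on $p^*(\mathcal M|_L)$ as follows. On functions pulled back from $\mathcal M|_L$, it is the restriction of $Q$ to $L$. On a fibrewise linear function $\lambda\in\Gamma(\nu^*)$, it is
$$Q_\varepsilon\lambda=\nabla\lambda+\varepsilon\langle\phi,\lambda\rangle.$$
Flatness of $\nabla$ and the equation $d\phi=0$ give $Q_\varepsilon^2=0$. The structure $Q_0$ has the required restriction and normal action. By (4.1), the graph of $\sigma$ is invariant under $Q_\varepsilon$ only if $d\sigma=\varepsilon\phi$. This is impossible for $\varepsilon\neq0$. Since the image of any embedding $C^1$-close to the inclusion is a graph, $L$ is unstable for $Q_0$. $\square$

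### 4.3. Strong stability

We return to the setting of Section 2.3. Let $\theta_t\in\mathfrak g^1_L$, for $t$ near $0$ in $\mathbb R^m$, be a smooth family of structures over $L$ with $\theta_0=r\Theta$. The derivatives $\partial\theta_t/\partial t^j$ at $t=0$ are cocycles in $W^1$. We call their classes the **Kodaira–Spencer classes** of the family.

**Theorem 4.4.** Let $L$ be a compact leaf of a Lie $n$-algebroid or Courant algebroid $\Theta$. Suppose that the Kodaira–Spencer classes of $(\theta_t)$ span $H^1(W)$. Then every structure $\Theta'$ near $\Theta$ has a leaf $L'$ such that some $\theta_t$ is isomorphic to the restriction of $\Theta'$ to $L'$. These can be chosen so that, as $\Theta'\to\Theta$, the parameter $t$ tends to $0$ and the underlying embedding $L\to M$ tends to the inclusion in $C^2$.

In particular, $L$ is strongly stable if $H^1(W)=0$.

*Proof.* Choose a Riemannian metric on $M$. Choose connections on the bundles $E_i$, or a metric connection on $E$ in the Courant case. Then $\mathfrak g^0=\Gamma(TM\oplus\mathfrak a)$, where $\mathfrak a$ is the bundle of finite-dimensional Lie algebras of fibrewise infinitesimal automorphisms.

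Extend $u\in W^0$ to a section $\tilde u=(X,a)$ near $L$ by parallel transport along the rays of the tubular neighbourhood. Let $\Phi_u$ cover the map
$$\varphi_u(w)=\exp_wX(w),$$
and let it act on the fibre at $w$ by $\exp a(w)$ followed by parallel transport along the geodesic. If $u$ is $C^1$-small, then $\Phi_u$ is an isomorphism from a neighbourhood of $L$ onto its image. Its value over $w$ is a smooth function of $w$ and $u(p(w))$ alone. Therefore
$$F_{\Theta'}(t,u)=r(\Phi_u^*\Theta')-\theta_t\in W^1$$
is a first-order operator in $u$, and it satisfies (a). The derivative of $\Phi_{su}^*\Theta$ at $s=0$ is $\pm[\Theta,\tilde u]$, which gives (b).

To prove (c), choose a smooth family $\widetilde\Theta_t\in\mathfrak g^1$ with $\widetilde\Theta_0=\Theta$ and $r\widetilde\Theta_t=\theta_t$. These elements need not satisfy the structure equation away from $L$. They are tangent, however, so Lemma 2.2(1) gives
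$$r[\widetilde\Theta_t,\widetilde\Theta_t]=[\theta_t,\theta_t]=0.$$
Also, $[\widetilde\Theta_t,-]$ induces a first-order operator $d_t$ on $W$. Its coefficients depend smoothly on $t$, and it equals $d$ at $t=0$.

Put $Z=\Phi_u^*\Theta'-\widetilde\Theta_t$ and $F=F_{\Theta'}(t,u)=rZ$. Restricting the equation $[\widetilde\Theta_t+Z,\widetilde\Theta_t+Z]=0$ to $L$, we obtain
$$dF=(d-d_t)F-\tfrac12\,r[Z,Z].$$
By Lemma 2.2(3),
$$\|dF\|_0\le C\Big(|t|+\sup_L|j^1Z|\Big)\|F\|_1.$$
The jet $j^1Z$ depends continuously on $t$, $j^2u$ and $j^1\Theta'$, and it vanishes at $(\Theta',t,u)=(\Theta,0,0)$. This proves (c).

By Lemma 2.2(2), we may apply Lemma 4.1. Part (3) of that lemma and our hypothesis show that $t\mapsto\kappa_\Theta(t,0)$ is a submersion at $0$. By the implicit function theorem, for $\Theta'$ near $\Theta$ there is a $t$ with $\kappa_{\Theta'}(t,0)=0$, and $t\to0$ as $\Theta'\to\Theta$. For the smooth section $u=u_{\Theta'}(t,0)$ we then have
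$$r(\Phi_u^*\Theta')=\theta_t.$$

So $L$ is invariant for $\Phi_u^*\Theta'$, and the restricted structure is $\theta_t$. This structure is transitive for small $t$. Hence $L'=\varphi_u(L)$ is a leaf of $\Theta'$, and $\Phi_u|_L$ is the required isomorphism. The last assertion of the theorem is the case $m=0$. $\square$

Combining Theorems 4.2 and 4.4 with Corollary 3.2, we obtain the criteria for Courant algebroids.

**Corollary 4.5.** Let $L$ be a compact leaf of a Courant algebroid, with ample Lie algebroid $A$ and transgression class $[\tau]$.

1. If $H^1(A;\nu)=0$, then $L$ is stable.
2. If $\tau_0\colon H^0(A;\nu)\to H^3(A)$ is surjective and $\tau_1\colon H^1(A;\nu)\to H^4(A)$ is injective, then $L$ is strongly stable.

## 5. Applications

### 5.1. Singular foliations

Let $\mathcal F$ be a singular foliation, that is, a locally finitely generated involutive module of vector fields, and let $L$ be a compact leaf. Then $\mathcal F/I\mathcal F$ is the space of sections of a transitive Lie algebroid $A^{\rm hol}$ over $L$, called the holonomy Lie algebroid [AZ].

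Near $L$, choose generators $X_1,\dots,X_k$ and functions $c_{ab}^c=-c_{ba}^c$ with
$$[X_a,X_b]=\sum_cc^c_{ab}X_c. \tag{5.1}$$
Every section of the kernel of $L\times\mathbb R^k\to A^{\rm hol}$ extends to a relation among the generators. Indeed, if $\sum f^aX_a\in I\mathcal F$, we obtain a relation by subtracting suitable elements of $I$ from the $f^a$. By compactness there are finitely many relations
$$\sum_a\ell^a_jX_a=0 \tag{5.2}$$
whose restrictions to $L$ span this kernel.

By a perturbation of $\mathcal F$ we mean the foliation generated by the vector fields $X'_a$ of a $C^3$-close system $(X',c',\ell')$ satisfying (5.1) and (5.2).

**Theorem 5.1.** If $H^1(A^{\rm hol};\nu)=0$, then $L$ is stable under perturbations of $\mathcal F$.

*Proof.* Equations (5.1) and (5.2) are (2.1) for trivial bundles $E_1$ and $E_2$. So each system defines a weakly homological vector field. By (2.2), $H^1_Q(L;\nu)=H^1(A^{\rm hol};\nu)$. Now apply Theorem 4.2. $\square$

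No geometric resolution of $\mathcal F$ in the sense of [LLS] is needed here.

### 5.2. Courant algebroids with singular leaves or semisimple isotropy

**Example 5.2.** Let $L$ be any compact connected manifold, and let $\mathfrak k=\mathfrak{so}(q)$ with $q\ge4$. Consider the Lie algebroid $A_0=TL\times(\mathfrak k\ltimes\mathbb R^q)$ over $L\times\mathbb R^q$, where the second factor is the action algebroid. The Courant algebroid $A_0\oplus A_0^*$ has the singular leaf $L\times\{0\}$. There,
$$A=TL\times(\mathfrak k\ltimes\mathfrak k^*),\qquad \nu=\mathbb R^q.$$
We have $H^0(\mathfrak k\ltimes\mathfrak k^*;\mathbb R^q)=0$. By Whitehead's lemmas,
$$H^1(\mathfrak k\ltimes\mathfrak k^*;\mathbb R^q)=\operatorname{Hom}_{\mathfrak k}(\mathfrak k^*,\mathbb R^q)=0.$$
The Künneth formula gives $H^1(A;\nu)=0$. So this leaf is stable under all Courant perturbations.

For a compact leaf of any Courant algebroid, let $\mathcal G=\ker(A\to TL)$. This is a bundle of quadratic Lie algebras, whose metric we denote by $g$.

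**Theorem 5.3.** Suppose that the fibres of $\mathcal G$ are semisimple or zero. If $\tau_1$ is injective, then $L$ is stable.

*Proof.* By Corollary 3.2, the map $H^3(A)\to H^3_{\rm st}(E,L)$ is onto. By Theorem 4.4, it suffices to find a family over $L$ whose Kodaira–Spencer classes span $H^3(A)$.

Choose a splitting of $A$, with curvature $R\in\Omega^2(L;\mathcal G)$. By [CSX], $E|_L$ is isomorphic to a standard Courant algebroid $T^*L\oplus\mathcal G\oplus TL$. It is built from $A$, the metric $g$, and a $3$-form $H$ with $dH=g(R\wedge R)$ in a suitable normalization. Conversely, every $A$-invariant metric on $\mathcal G$ together with a $3$-form satisfying this equation defines a Courant algebroid.

Let $\mathcal S$ be the space of $A$-invariant symmetric forms on $\mathcal G$. A semisimple Lie algebra has no cohomology in degrees $1$ and $2$. Its third cohomology consists of the Cartan forms $k([-,-],-)$ of invariant symmetric forms $k$. So the Hochschild–Serre spectral sequence of $A$ [Ma] gives an exact sequence
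$$H^3(L)\to H^3(A)\to\mathcal S\to H^4(L). \tag{5.3}$$
The middle map is restriction to $\mathcal G$. The last map is a nonzero multiple of the Chern–Weil map $k\mapsto[k(R\wedge R)]$, since the Chern–Simons form of $k$ extends its Cartan form up to a nonzero factor.

Consider pairs $(k,\beta)\in\mathcal S\times\Omega^3(L)$ with $d\beta=k(R\wedge R)$. Choose a finite-dimensional space of such pairs in which every possible $k$ occurs, and which contains pairs $(0,\beta)$ representing all of $H^3(L)$. For small $(k,\beta)$ in this space, $(g+k,H+\beta)$ defines a Courant algebroid. Write $k=g(T-,-)$, and transfer this structure to the fixed pseudo-Euclidean bundle by the isometry $(1+T)^{1/2}$ on $\mathcal G$.

The anchor is constant in this family, so each Kodaira–Spencer cocycle lies in $\Gamma(\wedge^3E|_L)$. Being closed, it is annihilated by contraction with $\rho$, so it lies in $C^3(A)$. The cocycle of $(0,\beta)$ is a nonzero multiple of $\rho^*\beta$.

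Since $T$ commutes with the adjoint action, the transferred Cartan form on $\mathcal G$ is $g((1+T)^{-1/2}[-,-],-)$. Hence the cocycle of $(k,\beta)$ restricts on $\mathcal G$ to a fixed nonzero multiple of $k([-,-],-)$. By (5.3), these classes span $H^3(A)$. $\square$

### 5.3. Generalized exact Courant algebroids

When $\mathcal G=0$, we have $A=TL$ and $\nu$ is a flat bundle. Every Ševera class on $L$, every flat bundle and every transgression class is realized by the following model.

Let $p\colon\nu\to L$ be a flat bundle over a compact connected manifold. Let $H_0\in\Omega^3(L)$ and $\eta\in\Omega^3(L;\nu^*)$ be closed. On the total space of $\nu$, let $D\cong p^*TL$ be the horizontal foliation and let $y$ be the tautological section. The leafwise form
$$H=H_0+\langle y,\eta\rangle$$
is leafwise closed. So it twists the bracket of $D\oplus D^*$, and we call the resulting Courant algebroid a **linear model**.

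Translation by a local flat section $b$ of $\nu$ preserves the untwisted bracket, and the derivative of $H$ along this translation is $\langle b,\eta\rangle$. Take the generator of the translation as $\hat b$ in the proof of Theorem 3.1. It follows that $[\tau]$ is a fixed nonzero multiple of $[\eta]$.

**Theorem 5.4.** In a linear model, the zero section $L$ is stable if and only if $\tau_1$ is injective. It is strongly stable if and only if $H^3_{\rm st}(E,L)=0$.

*Proof.* The conditions are sufficient by Theorem 5.3 and Theorem 4.4.

For necessity, let $\phi\in\Omega^1(L;\nu)$ be closed, and let $\beta\in\Omega^3(L)$ satisfy $d\beta=-\langle\phi\wedge\eta\rangle$. The equation $\nabla y=\varepsilon\phi$ defines a foliation $D_\varepsilon\cong p^*TL$. The form
$$H_\varepsilon=H_0+\langle y,\eta\rangle+\varepsilon\beta$$
is closed along its leaves. We obtain Courant structures on $p^*(TL\oplus T^*L)$ that converge to the linear model as $\varepsilon\to0$. Their leaves $C^1$-close to $L$ are graphs of sections $\sigma$ with $\nabla\sigma=\varepsilon\phi$.

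If $\tau_1$ is not injective, we can choose such a pair with $[\phi]\ne0$. Then there is no such graph for $\varepsilon\ne0$, so $L$ is unstable.

If $\tau_0$ is not surjective, take $\phi=0$ and a closed $\beta$ whose class is outside the image of $\tau_0$. The graph of a flat section $\sigma$ then has Ševera class
$$[H_0]+[\langle\sigma,\eta\rangle]+\varepsilon[\beta],$$
which differs from $[H_0]$ for $\varepsilon\neq0$. For an embedding $\varphi$ close to the inclusion, $p\circ\varphi$ is homotopic to the identity. Since isomorphisms preserve Ševera classes, no isomorphism covers $\varphi$. So $L$ is not strongly stable.

By Corollary 3.2, these two cases cover all linear models with $H^3_{\rm st}(E,L)\ne0$. $\square$

**Example 5.5.** Let $L=S^1\times S^3$, let $\nu$ be the trivial line bundle, and let $H_0=0$. If $\eta=0$, then $L$ is unstable, because $H^1(L)\neq0$.

Now let $\eta$ be the volume form of $S^3$. Both maps
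$$\tau_0\colon H^0(L)\to H^3(L),\qquad \tau_1\colon H^1(L)\to H^4(L)$$
are isomorphisms, so $L$ is strongly stable.

The two Courant algebroids have the same anchor, the same restriction to $L$ and the same normal representation. A criterion that uses only these data therefore cannot detect the stability of the second one.

## Appendix A. Proof of Lemma 4.1

After changing the sign of $d$ if necessary, we may assume that the linearization in (b) is $d$. By the hypothesis on symbols, the Laplacians $\Delta=d^*d+dd^*$ on $V^0$ and $V^1$ are elliptic. In particular, there is a constant $C_0$ with
$$\|\omega\|_1\le C_0\big(\|d\omega\|_0+\|d^*\omega\|_0+\|\Pi\omega\|_0\big) \tag{A.1}$$
for all $\omega\in\Gamma(V^1)$.

Write $u=z+v$, with $z\in H^0$ and $v\perp H^0$, and consider
$$G(q,t,z,v)=d^*F_q(t,z+v)+dd^*v.$$
As a function of $v$, this maps an open subset of $C^{2,\alpha}\cap(H^0)^\perp$ to $C^{0,\alpha}\cap(H^0)^\perp$. Composition with a $C^3$ function is a $C^1$ operator on $C^{1,\alpha}$, and it depends continuously on that function. So by (a), the map $G$ is $C^1$ in $(t,z,v)$, and both $G$ and its derivative are continuous in all variables.

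At $(o,0,0,0)$ we have $G=0$ and $D_vG=\Delta$. This operator is invertible between the two spaces above by Schauder theory. The implicit function theorem with the parameter $q$ gives a locally unique solution $v_q(t,z)$ of $G=0$. Define
$$u_q(t,z)=z+v_q(t,z),\qquad \kappa_q(t,z)=\Pi F_q(t,u_q(t,z)).$$
These maps satisfy (1).

The equation $G=0$ is a quasilinear second-order system for $u$ with smooth coefficients. After shrinking the neighbourhoods, its principal symbol along each solution is close to that of $\Delta$, so it is elliptic. By elliptic regularity [Mo, Chapter 6], the $C^{2,\alpha}$ sections $u_q(t,z)$ are smooth.

Put $F=F_q(t,u_q(t,z))$. The two summands of $G$ are orthogonal because $d^2=0$. Hence $d^*F=0$. Shrink the neighbourhoods again so that (c) holds with $\delta=1/(2C_0)$. Then (A.1) gives
$$\|F\|_1\le\tfrac12\|F\|_1+C_0\|\kappa_q(t,z)\|_0.$$
So $\kappa_q(t,z)=0$ implies $F=0$. The converse is clear, and (2) follows.

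Differentiating $\kappa_o$ at the origin gives
$$\partial_t\kappa_o=\Pi\big(\partial_tF_o+d\,\partial_tu_o\big).$$
Since $\Pi d=0$, this proves (3).

Finally, suppose that $V^{-1}=0$. Then $G=d^*F$, so every solution of $F=0$ solves $G=0$, with $z$ the harmonic part of $u$. Local uniqueness in the implicit function theorem gives (4). $\square$
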